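\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Assouad dimension, Nagata dimension, and almost flat balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

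\begin{abstract}
Le Donne and Rajala showed that the Nagata dimension of a metric space does not exceed its Assouad dimension. We determine when the two are equal, and we prove a stable form of the inequality. If a metric space contains no $\eps$-flat copy of a ball of an $n$-dimensional normed space, then its Nagata dimension is either less than $n$, or smaller than its Assouad dimension by at least $c(n)\eps^{65n}$. The exponent is optimal up to an absolute factor. The same gap separates topological dimension from Hausdorff dimension. The two statements are linked by a formula: the Nagata dimension of a doubling space is the largest topological dimension of its weak tangents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Assouad dimension $\dim_A$ measures how many small balls are needed to cover a large one. The Nagata dimension $\dim_N$ is a scale-invariant analogue of the topological dimension $\dim$. It governs Lipschitz extensions and embeddings into products of trees \cite{LS}. Le Donne and Rajala \cite[Theorem 1.1]{LDR} proved that
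\begin{equation}\label{eq:LDR}
 \dim_N X\le \dim_A X\qquad\text{for every metric space }X.
\end{equation}
Yu and Zhu \cite{YZ} later obtained a version for doubling measures, and described its equality case for noncollapsed manifolds of nonnegative Ricci curvature.

Equality holds in \eqref{eq:LDR} for finite-dimensional normed spaces. We show that, in positive dimension, pieces of normed spaces are the only source of equality or near equality. Let us say that $X$ \emph{contains an $\eps$-flat $n$-ball} if there are an $n$-dimensional normed space with closed unit ball $B$, a radius $r>0$, and a map $\phi\colon B\to X$, not necessarily continuous, such that
\[
 \bigl|\,r^{-1}d(\phi(u),\phi(v))-\|u-v\|\,\bigr|\le\eps\qquad\text{for all }u,v\in B.
\]

\begin{theorem}\label{thm:nagata}
For every integer $n\ge1$ there is $c=c(n)>0$ with the following property. If $0<\eps<1$ and the metric space $X$ contains no $\eps$-flat $n$-ball, then
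\[
 \dim_N X\le\max\bigl\{n-1,\ \dim_A X-c\,\eps^{65n}\bigr\}.
\]
\end{theorem}

The constant does not depend on the doubling constant of $X$. If $n>\dim_AX$, the hypothesis holds for small $\eps$, so the choice $n=\lfloor\dim_AX\rfloor+1$ gives back \eqref{eq:LDR}. Example \ref{ex:koch} shows that $65n$ cannot be replaced by any number less than $n/6$. We do not know the best exponent.

The theorem settles the equality case of \eqref{eq:LDR}. By a \emph{weak tangent} of a doubling space $X$ we mean a complete pointed Gromov--Hausdorff limit of spaces $(r_i^{-1}X,x_i)$, for arbitrary $x_i\in X$ and $r_i>0$. We call it \emph{infinitesimal} if $r_i\to0$.

\begin{corollary}\label{cor:equality}
Let $X$ be a metric space whose Assouad dimension is an integer $n\ge1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\dim_NX=\dim_AX$;
\item[(ii)] $X$ contains an $\eps$-flat $n$-ball for every $\eps>0$;
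\item[(iii)] some weak tangent of $X$ contains an isometric copy of an $n$-dimensional normed space.
\end{enumerate}
\end{corollary}

Most of the work goes into the analogous improvement of Szpilrajn's inequality $\dim X\le\dim_HX$ \cite{Szp}, where $\dim_H$ is the Hausdorff dimension. It needs no compactness, completeness, or doubling assumption.

\begin{theorem}\label{thm:hausdorff}
For every integer $n\ge1$ there is $c=c(n)>0$ with the following property. If $0<\eps<1$ and the metric space $X$ contains no $\eps$-flat $n$-ball, then
\[
 \dim X\le\max\bigl\{n-1,\ \dim_H X-c\,\eps^{65n}\bigr\}.
\]
\end{theorem}

The closest earlier result is due to G.~C.~David and Le Donne \cite{DLD}, who built on work of Bate \cite{Bate}; a density assumption was removed by Bate and Weigt \cite{BW}. It says that a compact space with $\dim X=n$ and $\cH^n(X)<\infty$ contains an $n$-rectifiable set of positive measure. By Kirchheim's theorem \cite{Kir}, such a space contains $\eps$-flat $n$-balls for all $\eps$. However, $\dim_AX=n$ does not imply that $\cH^n$ is finite, and the result gives no gap. Gaps were found, under different nonflatness conditions, by Bishop and Jones \cite{BJ} and Azzam \cite{Azzam} for continua. G.~David \cite{David} found one for subsets of Euclidean space that satisfy a topological condition at every location and scale. The case $n=1$ of our theorems is close to the description of snowflake spaces by Tyson and Wu \cite{TW}.

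We pass from Theorem \ref{thm:hausdorff} to Theorem \ref{thm:nagata} by an exact formula. Here $\dim_{LC}$ is the linearly controlled dimension, the small-scale version of $\dim_N$.

\begin{theorem}\label{thm:tangent}
Let $X$ be a nonempty doubling metric space. Then
\[
 \dim_NX=\max\{\dim Y : Y\text{ is a weak tangent of }X\}.
\]
The same formula holds for $\dim_{LC}X$ if only infinitesimal weak tangents are used.
\end{theorem}

The proof adapts an argument of Buyalo and Lebedeva \cite{BL} for locally self-similar spaces. It follows that some infinitesimal weak tangent has the same linearly controlled dimension as $X$. This answers \cite[Question 2.22]{LDR} for doubling spaces; dimension one was treated in \cite[Proposition 2.21]{LDR}. Without doubling the answer is negative, see Example \ref{ex:log}. Combined with Mohsen's description of tangent cones \cite{Mohsen}, the formula also removes the equiregularity assumption from \cite[Corollary 1.3]{LDR}.

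\begin{corollary}\label{cor:SR}
Let $M$ be a connected manifold with the Carnot--Carath\'eodory distance defined by finitely many smooth bracket-generating vector fields. Then every nonempty relatively compact open subset of $M$ has Nagata dimension $\dim M$.
\end{corollary}

Here is the plan of the paper. Section \ref{sec:prelim} collects definitions and shows that a sparse family of balls can be pushed into an $\cH^n$-null set. Section \ref{sec:tangent} proves Theorem \ref{thm:tangent} and Corollary \ref{cor:SR}. In Section \ref{sec:remove} we show that, in the absence of flat balls, most values of a Lipschitz map to $\R^n$ can be removed by a small perturbation. In Section \ref{sec:collapse} we use this to replace ``sparse'' by ``of bounded density'', with an arbitrary bound. Section \ref{sec:gap} applies the result at all scales, proves Theorems \ref{thm:hausdorff} and \ref{thm:nagata} and Corollary \ref{cor:equality}, and discusses sharpness.

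\section{Preliminaries}\label{sec:prelim}

\subsection{Dimensions and weak tangents}
Balls are open unless stated otherwise, and $B(S,r)$ is the open $r$-neighborhood of a set $S$. An \emph{$(n,D,\sigma)$-cover} is a cover by $n+1$ families of sets of diameter at most $D$, such that distinct members of one family are at distance at least $\sigma$.

The Nagata dimension is the least $n$ for which there is $c>0$ such that $(n,s,cs)$-covers exist for all $s>0$. Asking this only for small $s$ defines $\dim_{LC}$. The two agree on bounded spaces. The Assouad dimension is the infimum of the $\beta$ for which there is $C$ such that, whenever $r<R$, each ball of radius $R$ is covered by at most $C(R/r)^\beta$ balls of radius $r$. It is finite exactly for doubling spaces. We use the following known facts.

\begin{enumerate}
\item[(D1)] $\dim X\le\dim_HX\le\dim_AX$ and $\dim X\le\dim_{LC}X\le\dim_NX$; see \cite{Szp} and \cite[Theorem 2.2]{LS}.
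\item[(D2)] For separable $X$ and $n\geq 1$, each of these conditions is equivalent to $\dim X\le n-1$ \cite[Chapter 1]{Eng}. Any $n$ pairs of disjoint closed sets admit closed separators with empty intersection. Points have arbitrarily small neighborhoods with boundary of dimension at most $n-2$. Every continuous map from a closed subset to $S^{n-1}$ extends to $X$.
\item[(D3)] A compact space of dimension at most $n$ has, for each $D>0$, an $(n,D,\sigma)$-cover with some $\sigma>0$ \cite{Ost}.
\item[(D4)] If $X$ is doubling, every sequence $(r_i^{-1}X,x_i)$ subconverges to a proper space $Y$. Moreover $\dim_AY\le\dim_AX$ and $\dim_NY\le\dim_NX$, and $\dim_NY\le\dim_{LC}X$ if $r_i\to0$. See \cite[Lemma 2.16 and Proposition 2.18]{LDR}.
\end{enumerate}

\subsection{Deformations}
Fix $n\ge1$. We write $|\cdot|$ for the supremum norm on $\R^N$ and on $\ell^\infty$. Every separable metric space embeds isometrically in $\ell^\infty$. A $1$-Lipschitz map from a subset of a metric space to $\ell^\infty$ has a $1$-Lipschitz extension to the whole space.

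A set is \emph{null} if its $\cH^n$-measure is zero. A \emph{deformation of size $R$} of an open set $\Omega\subset\ell^\infty$ is a locally Lipschitz map $\Phi\colon\Omega\to\ell^\infty$ with $|\Phi(x)-x|\le R$ for all $x$. Deformations send null sets to null sets.

If $B(S,\tau)\subset\Omega$, we can \emph{cut off} $\Phi$. Namely, put $\chi=\max\{0,1-2\dist(\cdot,S)/\tau\}$. Then $\id+\chi(\Phi-\id)$ defines a deformation of $\ell^\infty$ of size $R$. It equals $\Phi$ on $S$ and is the identity outside $B(S,\tau)$.

\subsection{Sparse families of balls}
Let $\cF$ be a finite family of balls in $\ell^\infty$. We denote by $W_j(\cF)$ the sum of the $j$-th powers of their radii, and by $\cF(x,\ell)$ the subfamily of those that meet $B(x,\ell)$. We set
\[
 W_j(\cF,\ell)=\sup_{x\in\ell^\infty}W_j(\cF(x,\ell)).
\]
The next two lemmas are a form of the width theorem of Guth \cite{Guth} and Liokumovich, Lishak, Nabutovsky, and Rotman \cite{LLNR}. The proof by minimal separators is due to Papasoglu \cite{Pap}.

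\begin{lemma}\label{lem:separator}
For $j\ge1$ and $\ell>0$ there is $\cZ\subset\cF$ such that all components of $\bigcup(\cF\setminus\cZ)$ have diameter at most $\ell$, and
\[
 W_{j-1}(\cZ,\ell/4)\le 8\ell^{-1}W_j(\cF,\ell).
\]
\end{lemma}

\begin{proof}
Among the subfamilies with the first property, take one that minimizes $W_{j-1}(\cZ)$. Fix $x$. Let $\cS_t$ consist of the balls of $\cF$ that meet the sphere of radius $t$ about $x$. A ball of radius $r$ belongs to $\cS_t$ for a set of $t$ of length at most $2r$. Hence $W_{j-1}(\cS_t)\le8\ell^{-1}W_j(\cF,\ell)$ for some $t\in(\ell/4,\ell/2)$.

Let $\cZ'=(\cZ\setminus\cZ(x,t))\cup\cS_t$. A component of $\bigcup(\cF\setminus\cZ')$ misses the sphere. So it either lies in $B(x,t)$ or is a union of balls from $\cF\setminus\cZ$. Thus $\cZ'$ also has the first property, and minimality gives $W_{j-1}(\cZ(x,t))\le W_{j-1}(\cS_t)$.
\end{proof}

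\begin{lemma}\label{lem:sparse}
There is $\gamma=\gamma(n)\in(0,1)$ such that, if $W_n(\cF,\ell)\le\gamma\ell^n$, then some deformation of $\ell^\infty$ of size $\ell$ maps $\bigcup\cF$ to a null set.
\end{lemma}

\begin{proof}
If $\gamma\le2^{-n}$, all radii are at most $\ell/2$. The family $\cZ_n$ of doubled balls then satisfies $W_n(\cZ_n,\ell/2)\le2^n\gamma\ell^n$. Apply Lemma \ref{lem:separator} $n$ times, at the scales $\ell/2,\ell/8,\dots$, to get $\cZ_n\supset\dots\supset\cZ_0$ with $W_0(\cZ_0,4^{-n}\ell/2)\le C(n)\gamma$. For small $\gamma$ this forces $\cZ_0=\emptyset$.

The components $U$ of the sets $\bigcup(\cZ_j\setminus\cZ_{j-1})$ form a finite open cover of $\Omega=\bigcup\cZ_n$. They have diameter at most $\ell$, and each point lies in at most $n$ of them. Take points $x_U\in U$ and a subordinate locally Lipschitz partition of unity $\phi_U$. Then $\sum_U\phi_Ux_U$ is a deformation of $\Omega$ of size $\ell$. Its image lies in finitely many simplices of dimension at most $n-1$. Cut it off with $S=\bigcup\cF$.
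\end{proof}

The constant $\gamma$ is fixed from now on.

\begin{lemma}\label{lem:net}
Suppose that the balls of $\cF$ have radius at most $t$. Let $\nu$ be the measure that puts mass $r^n$ at the center of each ball of radius $r$. Then there is a finite set $K$ such that:
\begin{enumerate}
\item[(i)] the balls $B(x,2t)$, $x\in K$, are disjoint, and each has $\nu$-measure greater than $\gamma t^n/2$;
\item[(ii)] the subfamily $\cF_*$ of balls centered outside $B(K,6t)$ satisfies $W_n(\cF_*,t)\le\gamma t^n/2$.
\end{enumerate}
The balls of $\cF\setminus\cF_*$ lie in $B(K,7t)$.
\end{lemma}

\begin{proof}
Let $K$ be a maximal subset of $\{x:\nu(B(x,2t))>\gamma t^n/2\}$ with mutual distances at least $4t$. This gives (i). If $B(x,t)$ meets a ball of $\cF_*$, then $\dist(x,K)>4t$. By maximality, $W_n(\cF_*(x,t))\le\nu(B(x,2t))\le\gamma t^n/2$.
\end{proof}

\section{Nagata dimension and weak tangents}\label{sec:tangent}

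We use a standard gluing step; compare \cite[Lemma 2.7]{LDR} and \cite{BL}.

\begin{lemma}\label{lem:glue}
Let $S,S'$ be subsets of a metric space. Suppose that $S$ has an $(n,D,\sigma)$-cover and $S'$ has an $(n,D',\sigma')$-cover, where $\sigma'\le D'\le\sigma/5$. Then $S\cup S'$ has an $(n,D+4D',\sigma')$-cover.
\end{lemma}

\begin{proof}
Pair the families of the two covers. A member $V$ of the second cover is at distance less than $\sigma'$ from at most one member $U$ of the corresponding family of the first. If there is such a $U$, attach $V$ to it; otherwise keep $V$ as it is. Each enlarged set lies in $B(U,2D')$, and $\sigma-4D'\ge\sigma'$. The claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:tangent}]
By (D1) and (D4), the dimensions of the weak tangents are bounded by the finite number $\dim_AX$. The same facts show that their maximum $n$ is at most $\dim_NX$. We prove the reverse inequality. The changes needed for $\dim_{LC}$ are given in brackets.

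We claim that for each $\theta\in(0,1)$ there is $\theta'\in(0,\theta)$ such that every ball $B(x,R)$ [with $R<\theta'$] has an $(n,\theta R,\theta'R)$-cover. Otherwise, for all large $i$ there are balls $B(x_i,R_i)$ [with $R_i<1/i$] that have no $(n,\theta R_i,R_i/i)$-cover. A subsequence of $(R_i^{-1}X,x_i)$ converges to an [infinitesimal] weak tangent $(Y,y)$. By (D3), the closed ball of radius $2$ about $y$ has an $(n,\theta/2,\sigma)$-cover. Pulling it back by Gromov--Hausdorff approximations gives $(n,\theta R_i,\sigma R_i/2)$-covers of $B(x_i,R_i)$ for large $i$ in the subsequence. This is a contradiction.

Since $X$ is doubling, there is $q$ such that, for each $R>0$, a maximal $R$-separated set splits into $q$ sets that are $3R$-separated. Thus $X=X_1\cup\dots\cup X_q$, where each $X_j$ is a union of balls of radius $R$ at mutual distance at least $R$. Put $\theta_1=1/2$ and $\theta_{j+1}=\theta_j'/5$. [Assume $R<\theta_q'$.] By the claim, $X_j$ has an $(n,\theta_jR,\theta_j'R)$-cover. We have $\theta_1+4(\theta_2+\theta_3+\cdots)\le1$, so repeated use of Lemma \ref{lem:glue} gives an $(n,R,\theta'_qR)$-cover of $X$. The number $\theta'_q$ does not depend on $R$.
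\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:SR}]
Let $U$ be such a subset. It is bounded, and it is doubling by \cite{NSW}. We use the following consequence of \cite[Theorem A]{Mohsen}. If $x_i$ stays in a compact subset of $M$ and $r_i\to0$, then a subsequence of $(r_i^{-1}M,x_i)$ converges to a homogeneous space of a nilpotent Lie group. This space has dimension $\dim M$ and carries a Carnot--Carath\'eodory distance.

Hence every infinitesimal weak tangent of $U$ embeds in a manifold of dimension $\dim M$. Theorem \ref{thm:tangent} gives $\dim_NU=\dim_{LC}U\le\dim M$, and (D1) gives the reverse inequality.
\end{proof}

The doubling assumption is needed in Theorem \ref{thm:tangent}. Our example uses a logarithmic change of metric, a familiar device in the study of asymptotic cones; see \cite{DH}.

\begin{example}\label{ex:log}
For $k\ge1$ let $X_k=\{0,\dots,k\}$, with distance $s_k\log(1+|i-j|)$, where $s_k=2^{-k}/\log(1+k)$. Let $X$ be the disjoint union of the $X_k$ and one more point $\infty$. For $k<l$, place the points of $X_k$ at distance $2^{-k}$ from $\infty$ and from the points of $X_l$. Then $X$ is compact. The set $X_k$ has diameter $2^{-k}$ and is a chain with steps $s_k\log2=o(2^{-k})$. Hence $\dim_{LC}X\ge1$.

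A triple of points can violate the ultrametric inequality only if it lies in one $X_k$, and then by at most $s_k\log2$. Let $Y$ be a limit of $(r_i^{-1}X,x_i)$ with $r_i\to0$. If $Y$ is not ultrametric, a violating triple is approximated inside sets $X_{k_i}$ with $s_{k_i}$ comparable to $r_i$. Then $2^{-k_i}/r_i\to\infty$, so $Y$ is a limit of the rescaled $X_{k_i}$ and is uniformly discrete. In both cases $\dim_{LC}Y=0$.
\end{example}

\section{Flat balls and removable values}\label{sec:remove}

\subsection{Flat balls in images of grids}
The following lemma is a discrete, quantitative relative of metric differentiation \cite{Kir,AS}. We need explicit bounds, and we control lengths only on average, so we give a proof. An \emph{edge} of $\{0,\dots,m\}^n$ is a pair of points that differ by a coordinate unit vector.

\begin{lemma}\label{lem:diff}
For each $C_0\ge1$ there is $C=C(n,C_0)$ such that, for every $\eps\in(0,1)$, there are positive integers $H\le C\eps^{-5n}$ and $m\le\exp(C\eps^{-60n})$ with the following property.

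Let $\sigma$ map $Q=\{0,\dots,m\}^n$ to a metric space, and suppose that the average of $d(\sigma(u),\sigma(v))$ over the edges $\{u,v\}$ is at most $C_0$. Let $G\subset Q$ satisfy $\#(Q\setminus G)\le\#Q/H$ and $d(\sigma(u),\sigma(v))\ge|u-v|$ for all $u,v\in G$. Then $\sigma(G)$ contains an $\eps$-flat $n$-ball.
\end{lemma}

\begin{proof}
Constants $C,C_1$ depend only on $n$ and $C_0$. Let $k$ be an integer that is large in terms of these, and put
\[
 H=k^{4n+1},\qquad K=H^3,\qquad m=K^{H^{11}}\le\exp(H^{12}).
\]
It suffices to find a $C/k$-flat $n$-ball, since we can then take $k$ comparable to $1/\eps$.

Fold $\Z^n$ onto $Q$ by $\kappa(x)_i=\dist(x_i,2m\Z)$, and let $D(x,x')=d(\sigma\kappa(x),\sigma\kappa(x'))$. Let $z$ be uniformly distributed modulo $2m\Z^n$. Then $\E D(z,z+v)\le C|v|$ for all $v\in\Z^n$, and $\Pr(\kappa(z)\notin G)\le2^n/H$. Define
\[
 V=\{v\in\Z^n:0<|v|\le2k\},\qquad g_{v,t}(z)=t^{-1}D(z,z+tv).
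\]

\emph{Choice of a scale.} Let $\varphi(s)=s+\sqrt{1+s^2}$ and $\mathcal E(t)=\sum_{v\in V}\E\,\varphi(g_{v,t}(z))$. Fix $v$ and $t$. Let $j$ be uniform in $\{0,\dots,K-1\}$ and independent of $z$, and set
\[
 \alpha=g_{v,t}(z+jtv),\qquad \beta=g_{v,Kt}(z).
\]
The triangle inequality gives $\E(\alpha\mid z)\ge\beta$. Write $\varphi(\alpha)-\varphi(\beta)=\varphi'(\beta)(\alpha-\beta)+\Delta$. Then $\Delta\ge0$ by convexity, and $\varphi'\ge1$ on $[0,\infty)$. Therefore
\[
 \E\varphi(\alpha)-\E\varphi(\beta)\ge\E(\alpha-\beta)+\E\Delta,
\]
and both terms on the right are nonnegative. Since $0\le\mathcal E\le H$, there is $t=K^i$ with $0\le i<H^{11}$ and $\mathcal E(t)-\mathcal E(Kt)\le H^{-10}$. Fix this $t$. For every $v\in V$ we then have
\begin{equation}\label{eq:drop}
 \E g_{v,t}-\E g_{v,Kt}\le H^{-10}\qquad\text{and}\qquad\E\Delta\le H^{-10}.
\end{equation}

\emph{Choice of a location.} We have $\varphi''(s)\ge(1+s)^{-3}$. So $\beta\le H^2$ and $|\alpha-\beta|\ge1/H$ together imply $\Delta\ge H^{-9}$. As $\E\beta\le H$, we get $\Pr(|\alpha-\beta|\ge1/H)\le2/H$. For $u\in\Z^n$ with $|u|\le k^3$ we also have
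\[
 \E|g_{v,Kt}(z+tu)-g_{v,Kt}(z)|\le 2Ck^3/K\le H^{-2}.
\]
Apply the estimate on $\alpha-\beta$ at $z$ and at $z+tu$, and recall that $z+jtv$ is uniformly distributed. This gives
\[
 \Pr\bigl(|g_{v,t}(z+tu)-g_{v,t}(z)|\ge3/H\bigr)\le5/H.
\]
Next, $k^{-1}\sum_{l=0}^{k-1}g_{v,t}(z+ltv)-g_{v,kt}(z)$ is nonnegative. Since $k$ divides $K$, we have $\E g_{v,kt}\ge\E g_{v,Kt}$, so its mean is at most $H^{-10}$ by \eqref{eq:drop}. It exceeds $1$ with probability at most $1/H$.

Outside an event of probability $Ck^n/H$, the map $\kappa$ is an isometry on $z+t(V\cup\{0\})$ and sends this set into $G$. Finally, $\sum_ig_{e_i,t}(z)\le C_1$ with probability at least $1/2$.

There are at most $Ck^{4n}$ pairs $(u,v)$. Hence some $z$ avoids all the bad events. Fix it, and write $D'(u,u')=t^{-1}D(z+tu,z+tu')$ and $\psi(v)=D'(0,v)$. For $v\in V$ and $|u|\le k^3$ we have
\begin{equation}\label{eq:three}
 |D'(u,u+v)-\psi(v)|\le1/k,\qquad D'(0,kv)\ge k(\psi(v)-2),\qquad \psi(v)\ge|v|.
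\end{equation}

\emph{The norm.} Define
\[
 \|x\|=\min\Bigl\{\sum_{v\in V}|\lambda_v|\psi(v)\ :\ x=\sum_{v\in V}\lambda_vv\Bigr\}.
\]
This is a norm on $\R^n$ with $|x|\le\|x\|\le C_1|x|$, and $\|v\|\le\psi(v)$ on $V$. By linear programming, the minimum is attained with at most $n$ nonzero coefficients.

Given $v\in V$, take such a representation $v=\sum_i\lambda_iv_i$, and round each $k\lambda_i$ toward zero to an integer $l_i$. Then $|kv-\sum_il_iv_i|\le2nk$ and $\sum_i|l_i|\le k\|v\|\le2C_1k^2$. Walk from $0$ to $kv$ by $|l_i|$ steps $\pm v_i$ for each $i$, followed by at most $2n^2k$ unit steps. The walk stays in $\{|u|\le k^3\}$. So \eqref{eq:three} gives
\[
 k(\psi(v)-2)\le D'(0,kv)\le k\|v\|+Ck.
\]
Thus $|D'(u,u')-\|u-u'\||\le C$ for all lattice points $u,u'\in[-k,k]^n$. This cube contains the ball $\{\|x\|\le k\}$. Sending $x$ to $\sigma\kappa(z+tu)$, where $u$ is a nearest lattice point, yields a $C/k$-flat $n$-ball of radius $tk$ in $\sigma(G)$.
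\end{proof}

\subsection{Removing values of Lipschitz maps}
Until the end of Section \ref{sec:collapse}, we fix $\eps\in(0,1)$ and a set $X\subset\ell^\infty$ that contains no $\eps$-flat $n$-ball. We say that $\rho$ is \emph{small in terms of} some parameters if
\[
 0<\rho\le\exp(-C\eps^{-65n}),
\]
where $C$ is large enough and depends only on $n$ and those parameters.

The next lemma is in the spirit of the slicing criteria for rectifiability of White \cite{White} and Ambrosio and Kirchheim \cite{AK}, and of Bate's perturbation theorem \cite{Bate}.

\begin{lemma}\label{lem:remove}
Let $A,\eta,w>0$, and let $\rho$ be small in terms of $A,\eta,w$. Let $P\subset X$ have at most $A\rho^{-n}$ points, let $E=B(P,\rho)\subset\ell^\infty$, and let $F\colon E\to\R^n$ be $1$-Lipschitz. For a point or set $S$ in $\R^n$, put
\[
 P(S)=\{p\in P:\dist(F(p),S)\le2\rho\}.
\]
Then, for all $y$ outside a set of Lebesgue measure at most $\eta$, there is a locally Lipschitz map $F_y\colon E\to\R^n\setminus\{y\}$ with $|F_y-F|\le w$ and $F_y=F$ outside $B(P(y),w)$.
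\end{lemma}

\begin{proof}
\emph{Removability.} Let $S\subset\R^n$ be compact and connected. The components $O$ of $B(P(S),\rho)$ are finitely many disjoint open sets. They cover $F^{-1}(S)$ and have diameter at most $2\rho\,\#P(S)$. Call $z\in S$ \emph{removable in $O$} if some locally Lipschitz $F_O\colon E\to\R^n$ equals $F$ outside $O$ and satisfies $z\notin F_O(O)$. We need three facts.
\begin{enumerate}
\item[(a)] If $O\cap P(z)=\emptyset$, then $z$ is removable in $O$.
\item[(b)] If one point of $S$ is removable in $O$, then all are.
\item[(c)] Let $S'\subset S$ be compact and connected. If $z\in S'$ is not removable in $O$, then it is not removable in some component $O'\subset O$ of $B(P(S'),\rho)$.
\end{enumerate}
For (a), take $F_O=F$. For (b), note that a point $x\in E\cap\partial O$ lies in a ball $B(p,\rho)$ with $p\notin P(S)$. So $\dist(F(x),S)>\rho$. Given $z,z'\in S$, take a diffeomorphism of $\R^n$, compactly supported in the connected open set $B(S,\rho)$, that sends $z$ to $z'$. Composing $F_O$ with it on $O$ changes nothing near $E\cap\partial O$, and gives (b). If (c) failed, then $F+\sum_{O'\subset O}(F_{O'}-F)$ would remove $z$ in $O$.

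\emph{A gap in the fibers.} Let $C_1=10\cdot4^{n-1}A/\eta$. Take $H$, $m$, and $Q$ from Lemma \ref{lem:diff} with $C_0=8+4C_1$, and let $N$ be the number of edges of $Q$. Put
\[
 \Lambda=2C_1N+2,\qquad q=\lceil2\cdot4^nAH/\eta\rceil,\qquad r_i=\Lambda^{-i}w/4.
\]
Since $q\log\Lambda\le C\eps^{-65n}$, we may assume that $8\rho\le r_q$.

Let $k_i(y)$ be the largest cardinality of a subset of $P(y)$ with mutual distances greater than $r_i$. Then $k_0\le\dots\le k_q\le\#P(y)$, and $\int\#P(y)\,dy\le4^nA$. So for some $1\le i\le q$ the set $Y=\{k_i\ne k_{i-1}\}$ has measure at most $\eta/(2H)$. Put $r=r_i$. If $y\notin Y$, then every point of $P(y)$ is within $r$ of a subset whose mutual distances exceed $\Lambda r$. Hence
\begin{equation}\label{eq:gap}
 y\notin Y,\quad p,p'\in P(y),\quad |p-p'|\le(\Lambda-2)r\quad\Longrightarrow\quad|p-p'|\le2r.
\end{equation}

\emph{The exceptional set.} For an edge $e=\{u,v\}$ of $Q$, let $e_y$ be the segment from $y+ru$ to $y+rv$. Let $\Gamma_y$ be the union of these segments. We discard $y$ if more than $\#Q/H$ of the points $y+ru$, $u\in Q$, lie in $Y$. We also discard it if
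\[
 \sum_e\rho\,\#P(e_y)>C_1Nr.
\]
We have $\int\rho\,\#P(e_y)\,dy\le5\cdot4^{n-1}Ar$. By Markov's inequality, each rule discards a set of measure at most $\eta/2$.

Fix a remaining $y$ and a component $O$ of $B(P(\Gamma_y),\rho)$. Then
\[
 \diam O\le2C_1Nr=(\Lambda-2)r<w/4.
\]

\emph{The value $y$ is removable in $O$.} Suppose not. By (b), no point of $\Gamma_y$ is removable in $O$. Let $G=\{u\in Q:y+ru\notin Y\}$. By (a), for $u\in G$ we can pick $\sigma(u)\in O\cap P(y+ru)$.

Take distinct $u,v\in G$ and an edge path joining them. Let $S'\subset\Gamma_y$ be the corresponding union of segments. By (c), (b), and (a), some component $O'\subset O$ of $B(P(S'),\rho)$ meets both $P(y+ru)$ and $P(y+rv)$. Using \eqref{eq:gap} at both ends, we get
\[
 |\sigma(u)-\sigma(v)|\le4r+\diam O'\le\sum_{e\text{ in the path}}\ell(e),\qquad\text{where }\ell(e)=4r+2\rho\,\#P(e_y).
\]
So $\sigma$ is $1$-Lipschitz for the path metric on $Q$ with edge lengths $\ell(e)$. Extend it to a $1$-Lipschitz map $Q\to\ell^\infty$. The average of $\ell(e)$ is at most $(4+2C_1)r$. Since $F$ is $1$-Lipschitz,
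\[
 |\sigma(u)-\sigma(v)|\ge r|u-v|-4\rho\ge\tfrac r2|u-v|\qquad\text{for distinct }u,v\in G.
\]
After multiplying distances by $2/r$, Lemma \ref{lem:diff} finds an $\eps$-flat $n$-ball in $\sigma(G)\subset X$. This is a contradiction.

\emph{Conclusion.} If $O$ meets $P(y)$, then $O\subset B(P(y),w)$, and $|F-y|<w/2$ on $E\cap\overline O$. Take a map $F_O$ that removes $y$. On $O$, truncate its coordinates so that $|F_O-y|\le w/2$. This changes nothing near $E\cap\partial O$ and does not create the value $y$. Then $F_y=F+\sum_O(F_O-F)$, summed over these $O$, is as required.
\end{proof}

\section{Collapsing at one scale}\label{sec:collapse}

Our goal in this section is the following statement. In contrast with Lemma \ref{lem:sparse}, the density bound $A$ is arbitrary.

\begin{proposition}\label{prop:collapse}
Let $A\ge1$, and let $\rho$ be small in terms of $A$. Let $P\subset X$ be finite, with $\#(P\cap B(x,1))\le A\rho^{-n}$ for all $x\in\ell^\infty$. Then $B(P,\rho)$ has a deformation of size $1$ with null image.
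\end{proposition}

Throughout the section we write $\mu(S)=\rho^n\#(P\cap S)$.

\subsection{Collapsing near a finite set}
We first treat the part of $P$ that is close to a set of bounded cardinality. We map it to a finite-dimensional space, remove the values in the dual skeleton of a fine grid, and project to the $(n-1)$-skeleton. The random projection is that of Federer and Fleming \cite{FF}.

\begin{lemma}\label{lem:block}
Let $A>0$, $0<\eta\le1$, and $N\ge n$ an integer. Let $\rho$ be small in terms of $A,\eta,N$. Let $K\subset\ell^\infty$ be nonempty with at most $N$ points, and put $d_K=\dist(\cdot,K)$. Let $P\subset X$ be finite, with $\mu(\{d_K<3\})\le A$.

Then there are a deformation $\Phi$ of $B(P,\rho)$ of size $7$, a null set $Z$, and a finite family $\cT$ of balls of radius at most $\eta$ contained in $B(K,11)$, such that:
\begin{enumerate}
\item[(i)] $\Phi$ is the identity where $d_K\ge3$;
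\item[(ii)] $W_n(\cT)\le C(n)\,\mu(\{1\le d_K<3\})+\eta$;
\item[(iii)] for each $x$, either $\Phi(x)\in Z\cup\bigcup\cT$, or $\Phi(x)=x$ and $d_K(x)\ge3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $K$ as $x_1,\dots,x_N$, allowing repetitions. The map $\pi(x)=(|x-x_j|)_{j=1}^N$ is $1$-Lipschitz and is isometric on $K$. Extend the inverse of $\pi|_K$ to a $1$-Lipschitz map $J\colon\R^N\to\ell^\infty$. Then $|J\pi(x)-x|\le2d_K(x)$. Put $P_0=P\cap B(K,3)$ and $E=B(P_0,\rho)$.

\emph{A random grid.} We will fix $h\le\eta/2$, and then $w<h/10$, depending only on $n,A,\eta,N$. We may assume $\rho\le w$. Choose $\tau\in[0,h)^N$ and $\lambda\in[3/2,5/2]$ independently and uniformly. For $u\in\R^N$ let $\beta_j(u)=\dist(u_j,\tau_j+h\Z)$, and let $b(u)$ be the $n$-th smallest of these $N$ numbers.

Below, $I$ ranges over the $n$-element subsets of $\{1,\dots,N\}$. We write $\pi_I$ for the corresponding coordinates of $\pi$, and we set
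\[
 \Lambda_I=\prod_{j\in I}(\tau_j+h\Z),\qquad P_1=\{p\in P_0:|d_K(p)-\lambda|\le2\rho\}.
\]
We claim that $\tau$ and $\lambda$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] For each $I$, no point of $\Lambda_I$ is exceptional in Lemma \ref{lem:remove}, applied to $P_0$ and $\pi_I$ with parameters $A$, $h^n/\bigl(8\binom Nn\bigr)$, and $w$.
\item[(b)] If $p\in P_0$ and $\beta_j(\pi(p))\le2\rho$ for all $j\in I$, then $\beta_j(\pi(p))>5w$ for all $j\notin I$, and $|d_K(p)-\lambda|>5w$.
\item[(c)] $\#P_1\le16\rho^{1-n}\mu(\{1\le d_K<3\})$.
\item[(d)] $\sum_{p\in P_1}\bigl(h/b(\pi(p))\bigr)^{n-1}\le C_NA\rho^{1-n}$, where $C_N$ depends only on $n$ and $N$.
\end{enumerate}
Indeed, (a) fails with probability at most $1/8$. Condition (b) fails with probability at most
\[
 A\rho^{-n}\binom Nn\Bigl(\frac{4\rho}h\Bigr)^n\Bigl(\frac{10Nw}h+10w\Bigr).
\]
This is at most $1/8$ once $w$ is small, given $h$. A point belongs to $P_1$ with probability at most $4\rho$, and only if $1\le d_K<3$ there. So (c) fails with probability at most $1/4$. Finally, $\Pr(b(u)\le sh)\le\binom Nn(2s)^n$ for all $s>0$. Hence $\E(h/b(u))^{n-1}$ is bounded in terms of $n$ and $N$. By independence, (d) fails with probability at most $1/4$ for a suitable $C_N$. This proves the claim. We fix $h$ so that $4^nC_NAh\le\eta$.

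\emph{Removing the dual skeleton.} For $y\in\Lambda_I$ let
\[
 U_{I,y}=B\bigl(\{p\in P_0:|\pi_I(p)-y|\le2\rho\},w\bigr).
\]
Only finitely many of these sets are nonempty. On $U_{I,y}$ we have $|\pi_I-y|<3w$. By (b), we also have there $\beta_j\circ\pi>4w$ for $j\notin I$, and $|d_K-\lambda|>4w$. So these sets are pairwise disjoint and miss $B(P_1,\rho)$.

On each $E\cap U_{I,y}$, replace the coordinates $\pi_I$ by the map that (a) provides. We obtain a locally Lipschitz map $\pi'\colon E\to\R^N$ with $|\pi'-\pi|\le w$ and $\pi'=\pi$ on $B(P_1,\rho)$.

We check that $b\circ\pi'>0$ on $E$. On $E\cap U_{I,y}$, we have $\beta_j\circ\pi'>0$ for $j\notin I$, and $0<|\pi'_I-y|<h$, so $\pi_I'\notin\Lambda_I$. Outside these sets $\pi'=\pi$, and every point of $E$ with $\pi_I(x)=y\in\Lambda_I$ lies in $U_{I,y}$.

\emph{Projecting to the skeleton.} For $0<b\le h/2$, let $g_b\colon\R\to\R$ be the continuous nondecreasing function that maps each interval $[ih-b,ih+b]$, $i\in\Z$, affinely onto $[ih-h/2,ih+h/2]$. It is constant between these intervals. On $\{u:b(u)>0\}$ define
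\[
 \xi(u)_j=\tau_j+g_{b(u)}(u_j-\tau_j).
\]
Then $|\xi(u)-u|\le h/2$, and the local Lipschitz constant of $\xi$ at $u$ is at most $h/b(u)$. If $\beta_j(u)\ge b(u)$, then $\xi(u)_j\in\tau_j+h/2+h\Z$. This happens for all but at most $n-1$ indices. So the image of $\xi$ lies in countably many $(n-1)$-planes, and the image $Z$ of $J\circ\xi$ is null.

Take Lipschitz functions $\chi_1,\chi_2$ of $d_K$ with values in $[0,1]$. We ask that $\chi_1$ equal $1$ for $d_K\le\lambda$ and $0$ for $d_K\ge\lambda+\rho$, and that $\chi_2$ equal $1$ for $d_K\le\lambda-\rho$ and $0$ for $d_K\ge\lambda$. On $E$ put
\[
 \Phi=\id+\chi_1\,(J\pi-\id)+\chi_2\,(J\xi\pi'-J\pi),
\]
and extend $\Phi$ by the identity to $B(P,\rho)$. This is a deformation of size $7$ that satisfies (i). If $d_K(x)\le\lambda-\rho$, then $\Phi(x)\in Z$. If $d_K(x)\ge\lambda+\rho$, then $\Phi(x)=x$. Any other $x$ lies in a ball $B(p,\rho)$ with $p\in P_1$, and then
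\[
 \Phi(x)\in[x,J\pi(x)]\cup[J\pi(x),J\xi\pi(x)].
\]

\emph{Covering these segments.} Fix $p\in P_1$ and let $x$ range over $B(p,\rho)$. The first segments lie within $\rho$ of $[p,J\pi(p)]$, which has length at most $6$. So they are covered by at most $7/\rho$ balls of radius $2\rho$. By (c), all such balls contribute at most $C(n)\mu(\{1\le d_K<3\})$ to $W_n$.

By (b) we have $b(\pi(p))>2\rho$, so $b\circ\pi\ge b(\pi(p))/2$ on $B(p,\rho)$. Put $\rho_p=2h\rho/b(\pi(p))$, so that $\rho\le\rho_p\le h$. The second segments lie within $\rho_p$ of $[J\pi(p),J\xi\pi(p)]$, which has length at most $h/2$. So they are covered by at most $2h/\rho_p$ balls of radius $2\rho_p$. By (d), all such balls contribute at most
\[
 \sum_{p\in P_1}2^{n+1}h\rho_p^{n-1}\le4^nC_NAh\le\eta.
\]
Let $\cT$ consist of the balls of both kinds. They have radius at most $2h\le\eta$ and lie in $B(K,11)$.
\end{proof}

\subsection{Collapsing sets of bounded density}
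The dense part of $P$ is now split into blocks, each surrounded by a layer of little mass. A similar separation of concentrated and diffuse mass appears in Wenger's compactness theorem \cite{Wenger}.

\begin{proof}[\bf Proof of Proposition \ref{prop:collapse}]
In this proof $C$ depends only on $n$. We will take an integer $q$ large and then $t$ small, both depending only on $n$ and $A$, so that $T=6\cdot3^qt$ is also small. Let $N=\lceil2A/(\gamma t^n)\rceil$.

\emph{Blocks.} Apply Lemma \ref{lem:net} at scale $t$ to the family $\cP$ of balls $B(p,\rho)$, $p\in P$. We get a set $K$ and a subfamily $\cP_*$. Every ball of radius $1/2$ contains at most $N$ points of $K$.

Apply Lemma \ref{lem:separator}, with $j=1$ and $\ell=1/4$, to the balls $B(x,T)$, $x\in K$. This gives $K'\subset K$ such that
\begin{equation}\label{eq:Kprime}
 \#(K'\cap B(x,1/16))\le32TN\qquad\text{for all }x,
\end{equation}
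and such that the components $O_i$ of $B(K\setminus K',T)$ have diameter at most $1/4$. Write $O_i=B(K_i,T)$, where the $K_i$ partition $K\setminus K'$. Then $\#K_i\le N$ and $\gamma t^n/2\le\mu(O_i)\le A$.

The $q$ layers $\{s\le d_{K_i}<3s\}$, for $s=6t,18t,\dots,T/3$, are disjoint and lie in $O_i$. Choose $s=s_i$ so that the layer has measure at most $\mu(O_i)/q$. Rescale by $1/s_i$ and apply Lemma \ref{lem:block} to $K_i$, with parameters $A(6t)^{-n}$, $\eta=\gamma t^n/(2q)$, and $N$. These parameters depend only on $n$ and $A$, so the lemma applies when $\rho$ is small in terms of $A$.

Scaling back, we get a deformation $\Phi_i$ of size $3T$ that is the identity outside $O_i$. We also get a family $\cT_i$ of balls of radius at most $t$, contained in $B(K_i,4T)$, with $W_n(\cT_i)\le C\mu(O_i)/q$.

Let $\Phi=\id+\sum_i(\Phi_i-\id)$ and $\cT=\bigcup_i\cT_i$. If a ball of $\cT_i$ meets $B(x,1/16)$, then $O_i\subset B(x,1)$. Since the $O_i$ are disjoint,
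\begin{equation}\label{eq:trash}
 W_n(\cT,1/16)\le CA/q.
\end{equation}
By Lemma \ref{lem:block}(iii), outside a null set, each point of the image of $\Phi$ either lies in $\bigcup\cT$, or lies in $B(P,\rho)$ at distance at least $9t$ from $K\setminus K'$. Hence, up to a null set,
\[
 \Phi(B(P,\rho))\subset\bigcup\cT\ \cup\ \bigcup\cP_*\ \cup\ B(K',7t).
\]

\emph{The remainder.} Apply Lemma \ref{lem:net} at scale $t$ to $\cT$. We get a set $K''$ and a subfamily $\cT_*$. We have $W_n(\cP_*\cup\cT_*,t)\le\gamma t^n$. So Lemma \ref{lem:sparse} gives a deformation $\Psi$ of $\ell^\infty$ of size $t$ that maps the union of these balls to a null set. Thus, up to a null set,
\[
 \Psi\Phi(B(P,\rho))\subset B(K'\cup K'',8t).
\]
Let $\cF$ be the family of balls $B(x,8t)$, $x\in K'\cup K''$. By \eqref{eq:Kprime}, \eqref{eq:trash}, and Lemma \ref{lem:net}(i),
\[
 W_n(\cF,1/32)\le(8t)^n\Bigl(32TN+\frac{2}{\gamma t^n}\cdot\frac{CA}q\Bigr)\le CA\Bigl(T+\frac1q\Bigr).
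\]
Choose $q$, and then $t$, so that this is at most $\gamma\,32^{-n}$. Lemma \ref{lem:sparse} gives a deformation $\Psi'$ of $\ell^\infty$ of size $1/32$ that maps $\bigcup\cF$ to a null set. Then $\Psi'\Psi\Phi$ has null image, and its size is $3T+t+1/32\le1$.
\end{proof}

\section{The dimension gap}\label{sec:gap}

\subsection{Proofs of the main results}
Let $\rho=\exp(-C\eps^{-65n})$ be admissible in Proposition \ref{prop:collapse} for $A=2\cdot32^n$. Put
\[
 L=32/\rho,\qquad\delta=\log2/\log L,\qquad s=n+\delta.
\]
Then $\delta\ge c(n)\eps^{65n}$ and $L^s=2L^n=A\rho^{-n}$.

\begin{lemma}\label{lem:allscales}
Let $X\subset\ell^\infty$ contain no $\eps$-flat $n$-ball, and suppose $\cH^s(X)=0$. Let $\omega\colon\ell^\infty\to[0,1]$ be $1$-Lipschitz and positive on $X$. Then there is a continuous map $\Psi\colon X\to\ell^\infty$ with null image such that $|\Psi(x)-x|\le\omega(x)/2$ for all $x\in X$.
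\end{lemma}

\begin{proof}
Put $R_k=L^{-k}$ and $X_l=\{x\in X:R_{l+1}<\omega(x)\le R_l\}$ for $k,l\ge0$. Cover $X_l$ by countably many balls centered in $X_l$, with radii among the $R_k$, such that the $s$-th powers of the radii sum to at most $2^{-l-2}R_{l+3}^s$. Let $\nu$ be the finite measure that puts mass $r^s$ at the center of each of these balls of radius $r$.

Every $x\in X$ lies in one of the balls. So there is a least $k=k(x)\ge0$ with $\nu(B(x,R_k))\ge R_k^s$. Suppose $x\in X_l$ and $k\le l+2$. Then $B(x,R_k)$ meets only those $X_{l'}$ with $l'\ge\min\{k,l\}-1\ge k-3$. Hence $\nu(B(x,R_k))\le R_k^s/2$. It follows that $k(x)\ge l+3$, and so
\begin{equation}\label{eq:omega}
 \omega(x)\ge2R_{k(x)-1}.
\end{equation}

Inductively, let $P_k$ be a maximal subset of
\[
 \{x\in X:k(x)=k\}\setminus\bigcup_{j<k}B(P_j,2R_j)
\]
with mutual distances at least $2R_k$. The open sets $B(P_k,2R_k)$ cover $X$. The balls $B(p,R_k)$, $p\in P_k$, are disjoint and have $\nu$-measure at least $R_k^s$, so $P_k$ is finite. Also $\nu(B(p,R_{k-1}))<R_{k-1}^s$ for $p\in P_k$. Therefore each ball of radius $R_{k-1}/4$ contains at most $L^s=A\rho^{-n}$ points of $P_k$.

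We have $8R_k=\rho R_{k-1}/4$. So we can apply Proposition \ref{prop:collapse} at the scale $R_{k-1}/4$ and cut off the result. For each $k\ge1$, this gives a deformation $\Psi_k$ of $\ell^\infty$ of size $R_{k-1}/4$. It maps $B(P_k,4R_k)$ to a null set and is the identity outside $B(P_k,8R_k)$.

Let $x\in X\cap B(P_j,2R_j)$. A fixed neighborhood of $x$ misses $P_k$ for all $k>j$. So $\Psi_k$ is the identity on a smaller fixed neighborhood for all large $k$. Hence
\[
 \Psi=\lim_{k\to\infty}\Psi_1\circ\Psi_2\circ\dots\circ\Psi_k
\]
is locally a finite composition, and it is continuous on $X$. The maps with index greater than $j$ move $x$ by at most $R_j/2$ in total. So $\Psi(x)$ lies in the null set $\Psi_1\circ\dots\circ\Psi_j(B(P_j,4R_j))$. Thus $\Psi(X)$ is null.

Finally, suppose $\Psi(x)\ne x$. Let $i$ be the least index for which $\Psi_i$ moves the point to which it is applied in computing $\Psi(x)$. Then $|\Psi(x)-x|\le R_{i-1}/2$. Moreover, some $p\in P_i$ satisfies $|x-p|\le9R_i\le R_{i-1}$. By \eqref{eq:omega}, $\omega(x)\ge\omega(p)-R_{i-1}\ge R_{i-1}$.
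\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:hausdorff}]
We may assume $\dim_HX<\infty$. Then $X$ is separable and $\dim X<\infty$, and we view $X$ as a subset of $\ell^\infty$. It suffices to prove that, for every integer $k\ge n$ and every $X$ without $\eps$-flat $n$-balls,
\begin{equation}\label{eq:claim}
 \cH^{k+\delta}(X)=0\quad\Longrightarrow\quad\dim X\le k-1.
\end{equation}
Indeed, if $\dim X\ge n$, the choice $k=\dim X$ gives $\dim_HX\ge\dim X+\delta$.

Let $k=n$, and let $(A_j,B_j)$, $1\le j\le n$, be pairs of disjoint nonempty closed subsets of $X$. On $\ell^\infty$ define
\[
 \omega=\min\Bigl\{1,\ \tfrac18\min_j\bigl(\dist(\cdot,A_j)+\dist(\cdot,B_j)\bigr)\Bigr\},\qquad g_j=\dist(\cdot,A_j)-\dist(\cdot,B_j).
\]
The map $f=(g_1,\dots,g_n)/\omega$ is locally Lipschitz on $\{\omega>0\}$. Take $\Psi$ from Lemma \ref{lem:allscales}. Then $\omega/2\le\omega\circ\Psi\le3\omega/2$ on $X$.

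On $A_j$ we have $g_j\le-8\omega$. Since $g_j$ is $2$-Lipschitz, $g_j\circ\Psi\le-7\omega$ there, and so $f_j\circ\Psi<-1$. Likewise $f_j\circ\Psi>1$ on $B_j$. The set $f(\Psi(X))$ has Lebesgue measure zero, so it omits some $y\in(-1,1)^n$. The sets $\{f_j\circ\Psi=y_j\}$ separate $A_j$ from $B_j$ and have empty intersection. By (D2), $\dim X\le n-1$.

For $k>n$ we use induction. By the coarea inequality for Hausdorff measures, almost every sphere about a given point has zero $\cH^{k-1+\delta}$-measure. It contains no $\eps$-flat $n$-ball, so it has dimension at most $k-2$. Now (D2) gives \eqref{eq:claim}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:nagata}]
We may assume that $X$ is nonempty and doubling. By Theorem \ref{thm:tangent}, some weak tangent $Y$ has $\dim Y=\dim_NX$. An $\eps/2$-flat $n$-ball in $Y$ has bounded image, so Gromov--Hausdorff approximations would turn it into an $\eps$-flat $n$-ball in $X$. Hence there is none. Also $\dim_HY\le\dim_AX$, by (D1) and (D4). Apply Theorem \ref{thm:hausdorff} to $Y$ with $\eps/2$, and decrease $c$ by the factor $2^{65n}$.
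\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:equality}]
Theorem \ref{thm:nagata} shows that (i) implies (ii). Theorem \ref{thm:tangent} and \eqref{eq:LDR} show that (iii) implies (i).

Assume (ii), and take $\eps_i$-flat $n$-balls $\phi_i$ of radii $r_i$, with $\eps_i\to0$. By compactness of the Banach--Mazur space, we may assume that their norms converge to a norm on $\R^n$. Divide the distance of $X$ by $r_i\sqrt{\eps_i}$ and use the base point $\phi_i(0)$. The maps $u\mapsto\phi_i(\sqrt{\eps_i}\,u)$ are defined on balls of radius $\eps_i^{-1/2}$, and they distort distances by at most $\sqrt{\eps_i}$. By (D4) and a diagonal argument, they subconverge to an isometric embedding of the limit normed space in a weak tangent.
\end{proof}

\subsection{The size of the gap}
A Koch-type hypersurface shows that the exponent in Theorems \ref{thm:nagata} and \ref{thm:hausdorff} must grow linearly in $n$.

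\begin{example}\label{ex:koch}
Here $c,C$ depend only on $n$, and $M$ is a large odd integer. A \emph{face of generation $k$} is an $n$-dimensional face of the cubical grid with vertices $M^{-k}\Z^{n+1}$. Start with $S_0=[0,1]^n\times\{0\}$. To obtain $S_{k+1}$, cut each face of $S_k$ into $M^n$ faces of generation $k+1$. Erect a cube on the central one, in the positive coordinate direction, and replace the central face by the other $2n+1$ faces of this cube. Let $X$ be the Hausdorff limit of the $S_k$, with the Euclidean distance.

Each face has $M^n+2n$ children, and all faces belong to the grids. Hence
\[
 \dim_HX\le\dim_AX\le\frac{\log(M^n+2n)}{\log M}\le n+2nM^{-n}.
\]
The construction gives a continuous map $S_0\to X$ that fixes $\partial S_0$. Since $S_0$ does not retract onto $\partial S_0$, neither does $X$. By (D1) and (D2), $\dim_NX\ge\dim X\ge n$.

We claim that $X$ contains no $\eps$-flat $n$-ball for $\eps=cM^{-6}$. Suppose that $\phi$ is one, of radius $r$. The Euclidean identity
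\[
 |z-tx-(1-t)y|_2^2=t|z-x|_2^2+(1-t)|z-y|_2^2-t(1-t)|x-y|_2^2
\]
shows that $\phi$ respects convex combinations up to an error $C\sqrt\eps\,r$. So $\phi$ is within $C\sqrt\eps\,r$ of an affine map on the simplex spanned by $0$ and an Auerbach basis. Consequently, a round $n$-disk of radius comparable to $r$ lies within $C\sqrt\eps\,r$ of $X$. It contains a disk $D$ of radius $4nM^{-k}$, for some $k\ge1$ with $r\le CM^{1-k}$. If $c$ is small, every point of $D$ is within $3M^{-k-2}$ of $S_{k+1}$ in the supremum norm.

In particular, for some $i$, a proportion at least $1/(n+1)$ of $D$ has its coordinate $x_i$ within $3M^{-k-2}$ of $M^{-k-1}\Z$. If $x_i$ has oscillation $\theta>0$ on $D$, this proportion is at most $C(M^{-1}+M^{-k-2}/\theta)$. So the oscillation is at most $CM^{-k-2}$. The projection of $D$ along the $i$-th axis therefore contains a grid $n$-cube of side $M^{-k}$.

Let $p\in D$ lie over the center of this cube. Let $p'\in D$ lie over the midpoint between the center and a vertex. If $\dist(p_i,M^{-k}\Z)\le M^{-k-1}/4$, then $p$ is near the center of a face of generation $k$, and its distance from $S_{k+1}$ is at least $M^{-k-1}/4$. Otherwise $p'$ is at distance at least $M^{-k-1}/8$ from all faces of generation $k$ and from the cubes erected on them. Both cases are impossible for large $M$.

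Thus $X$ contains no $\eps$-flat $n$-ball, while all four dimensions of $X$ lie between $n$ and $n+C\eps^{n/6}$.
\end{example}

For fixed $n$ and $\eps$, our gap does not depend on the dimension of $X$. We have not been able to decide whether it must grow with that dimension.

\begin{question}
Given $n$ and $\eps$, is there $\delta>0$ such that $\dim_HX\ge(1+\delta)\dim X$ for every metric space $X$ with $\dim X\ge n$ that contains no $\eps$-flat $n$-ball?
\end{question}

\end{document}
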